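\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Bb}{\mathbb B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Wasserstein contractions of every order]{Wasserstein contractions of every order for Markov chains and Euler schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the estimate $W_p(\nu P^n,\nu'P^n)\le Ce^{-\lambda nh}W_p(\nu,\nu')$ for Euler schemes with small step size $h$ whose drift is dissipative only at large distances. No high diffusivity condition is imposed. For finite $p$ the noise only needs to have an absolutely continuous part, and the rate $\lambda$ does not depend on $p$. For Gaussian and $\alpha$-stable noise the estimate holds for all $p\in[1,\infty]$, uniformly in $h$. In the Gaussian case it is dimension-free, has the $W_1$ rate of the reflection coupling, and passes to the diffusion limit. In the stable case the rate has optimal order. Examples show that $p=\infty$ cannot be reached for general noise.
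\end{abstract}

\section{Introduction}

For probability measures $\nu,\nu'$ on $\R^d$ and $p\in[1,\infty]$, let
$$W_p(\nu,\nu')=\inf_{X\sim\nu,\,Y\sim\nu'}\|X-Y\|_{L^p}\in[0,\infty].$$
We are interested in Markov kernels $Q$ for which there are $C\ge1$ and $\varrho\in(0,1)$ with
\begin{equation}\label{e:goal}
W_p(\nu Q^n,\nu'Q^n)\le C\varrho^n\,W_p(\nu,\nu')\qquad\text{for all }\nu,\nu'\text{ and }n\ge0.
\end{equation}
Large powers of such a kernel are strict contractions for the Euclidean distance itself. Since the same distance appears on both sides, \eqref{e:goal} turns finite-time error bounds into time-uniform ones. For $p\ge2$ it also leads to functional inequalities; see \cite{LMM,M26}.

Our main object is the chain
\begin{equation}\label{e:chain}
x\mapsto x+hb(x)+g(h)\xi ,
\end{equation}
where $\xi$ is a random vector and $b$ is $L$-Lipschitz and dissipative, with constant $K$, at distances larger than $R$. For Gaussian noise and $p=1$, \eqref{e:goal} follows from the reflection coupling \cite{E16,EM19}. For $p>1$ that method contracts a cost comparable to $|x-y|\vee|x-y|^p$ \cite{LW16}, which bounds $W_p$ only by $|x-y|^{1/p}$ at short distances.

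The known cases of \eqref{e:goal} with $p>1$ need more. Wang \cite{W20} treats diffusions under further assumptions such as ultracontractivity, and \cite{PS26} treats reflected Langevin dynamics on a domain for $p=2$. Monmarch\'e \cite{M23} requires high diffusivity, as do the results for Gaussian Euler schemes in \cite{LMM,BH24}. The recent paper \cite{M26} gives sharp criteria for contraction along the synchronous coupling, shows that this coupling can fail, and suggests that \eqref{e:goal} with $p=2$ could be false at low temperature. Lu and Wang \cite{LuW} record the problem as open.

Our starting point is the work of Huang, Majka and Wang \cite{HMW} on \eqref{e:chain} with general noise. If $\xi$ has an absolutely continuous part and $h$, $h/g(h)$ are small, they contract a cost comparable to $\I_{\{x\ne y\}}+|x-y|$ \cite[Theorem 3.3]{HMW}. For isotropic unimodal noise with a first moment, they also contract costs comparable to $|x-y|$ and $|x-y|\vee|x-y|^p$. We improve these results as follows.
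\begin{itemize}
\item For the drifts and noises of \cite[Theorem 3.3]{HMW}, we prove \eqref{e:goal} for every $p<\infty$ once $ph$ and $h/g(h)$ are small (Theorem \ref{t:general}). The noise needs no symmetry, moment or regularity. The rate is explicit and independent of $p$. Example \ref{ex:sharp} shows that neither smallness condition can be removed and that $p=\infty$ is false in this generality.
\item For Gaussian noise, we prove \eqref{e:goal} for all $p\in[1,\infty]$ at every temperature, with the $W_1$ rate of the reflection coupling and with constants independent of $p$, $d$ and $h$ (Theorem \ref{t:gauss}). Letting $h\to0$ settles the open problem above (Corollary \ref{c:sde}).
\item For $\alpha$-stable and similar noises, $\alpha\in(0,2)$, we prove \eqref{e:goal} for all $p\in[1,\infty]$ with $\varrho=\exp(-ch\min\{K,R^{-\alpha}\})$ (Theorem \ref{t:stable}). This order is optimal. The full contraction constant in \cite[Remark 3.10]{HMW} is exponentially small in $R$.
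\end{itemize}

We do not construct a Markovian coupling that contracts $|x-y|^p$. We prove gradient estimates and apply Kuwada's duality \cite{K10,K13}. The proofs use the refined basic coupling of Luo and Wang \cite{LW19}, a distance function from \cite{HMW}, Nummelin's splitting \cite{N78}, Bismut's integration by parts, and the shift argument for Harnack inequalities \cite{ATW}. Reflection coupling and Harnack inequalities were combined earlier in \cite{W20,LuW}. The Gaussian case relies on ideas of Bobkov \cite{B97} and Bakry and Ledoux \cite{BL96}, and the common drift in Lemma \ref{l:quantile} is modelled on van Handel's stochastic game \cite{vH}.

Section \ref{s:2} gives a criterion for \eqref{e:goal} for general chains on $\R^d$. Section \ref{s:3} treats Euler schemes with general, Gaussian and heavy-tailed noise in turn. The appendix contains the duality lemma.

\section{Wasserstein contractions for Markov chains}\label{s:2}

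Let $\Cc$ be the space of smooth functions on $\R^d$ that are bounded together with all their derivatives. Fix $p\in(1,\infty]$, its conjugate exponent $q$, and $r_0>0$. For a sub-Markov kernel $T$, put
$$[f]_T=(T|f|^q)^{1/q},\qquad Df(x)=\sup_{|y-x|\le r_0}|f(y)-f(x)|.$$
Note that $[[f]_{T'}]_T=[f]_{TT'}$. Let $Q$ be a Markov kernel.

\smallskip
\noindent{\bf Assumption (A)} {\it We have $Q=G+B$, where $G$ and $B$ are sub-Markov kernels mapping $\Cc$ into itself. There are $\Lambda,H\ge1$ and $\varrho\in(0,1)$ such that, for all $f\in\Cc$,
\begin{itemize}
\item[{\rm(a1)}] $|\nabla Gf|\le\Lambda G|\nabla f|$, $|\nabla Bf|\le\Lambda B|\nabla f|$ and $B1\le(\varrho/(2\Lambda))^p$, so that $B=0$ if $p=\infty$;
\item[{\rm(a2)}] $|\nabla Gf|\le Hr_0^{-1}[f]_Q$;
\item[{\rm(a3)}] $Gu(y)\le H[u]_Q(x)$ for all bounded continuous $u\ge0$ and $|x-y|\le r_0$;
\item[{\rm(a4)}] $D(Q^mf)\le H\varrho^m[Df]_{Q^m}$ for all $m\ge0$.
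\end{itemize}}

Condition (a4) is a contraction at the fixed scale $r_0$. Conditions (a2) and (a3) let us pass between this scale and the infinitesimal one whenever the chain takes a step of type $G$.

\begin{theorem}\label{t:abstract}
Under Assumption {\bf(A)}, \eqref{e:goal} holds for $W_{p'}$ for all $p'\in[1,p]$, with a constant $C$ depending only on $d,\Lambda,H$ and a lower bound for $\varrho$.
\end{theorem}

\begin{proof}
By (a1) and H\"older's inequality,
\begin{equation}\label{e:BG}
|\nabla Bf|\le\tfrac12\varrho\,[\nabla f]_Q,\qquad|\nabla Gf|\le\Lambda[\nabla f]_Q .
\end{equation}
By (a1) and (a3),
\begin{equation}\label{e:up}
D(Gf)(x)\le r_0\Lambda\sup_{|y-x|\le r_0}G|\nabla f|(y)\le r_0\Lambda H[\nabla f]_Q(x).
\end{equation}
Let $\tilde f$ be a mollification of $f$ at scale $r_0$, so that $|f-\tilde f|\le Df$ and $|\nabla\tilde f|\le c_dr_0^{-1}Df$. Applying (a2) to $f-\tilde f$ and \eqref{e:BG} to $\tilde f$ gives
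\begin{equation}\label{e:down}
|\nabla Gf|\le r_0^{-1}(H+c_d\Lambda)[Df]_Q .
\end{equation}
Using \eqref{e:down}, (a4) and \eqref{e:up} in this order, we get
$$|\nabla GQ^mGf|\le C_1\varrho^m[\nabla f]_{Q^{m+2}},\qquad C_1=\Lambda H^2(H+c_d\Lambda).$$
Now expand $(G+B)^n$ according to the first and last factor $G$:
$$Q^n=\sum_{i+j\le n-2}B^iGQ^{n-2-i-j}GB^j+\sum_{i+j=n-1}B^iGB^j+B^n .$$
Together with \eqref{e:BG}, this yields
$$|\nabla Q^nf|\le\big(4C_1\varrho^{n-2}+n\Lambda(\varrho/2)^{n-1}+(\varrho/2)^n\big)[\nabla f]_{Q^n}\le(4C_1+\Lambda+1)\varrho^{n-2}[\nabla f]_{Q^n}.$$
Lemma \ref{l:dual} completes the proof.
\end{proof}

\section{Applications: Euler schemes of SDEs}\label{s:3}

Let $P$ be the kernel of \eqref{e:chain}, and write $F(x)=x+hb(x)$ and $\eta=g(h)\xi$. We use the drift condition of \cite{HMW}.

\smallskip
\noindent{\bf Assumption (C)} {\it There are $0<K\le L$ and $R>0$ such that $b$ is $L$-Lipschitz and $\langle x-y,b(x)-b(y)\rangle\le-K|x-y|^2$ whenever $|x-y|\ge R$.}
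\smallskip

Throughout this section, (C) holds and $h\le K/(2L^2)$. Then $hL\le1/2$, and expanding the square gives
\begin{equation}\label{e:F}
|F(x)-F(y)|\le\begin{cases}(1+hL)|x-y|&\text{for all }x,y,\\(1-hK/2)|x-y|&\text{if }|x-y|\ge R.\end{cases}
\end{equation}
In particular, if $r_0\ge2R$, two chains driven by the same noise that start within distance $r_0$ remain so. Our goal is
\begin{equation}\label{e:main}
W_p(\nu P^n,\nu'P^n)\le Ce^{-\lambda nh}\,W_p(\nu,\nu')\qquad\text{for all }\nu,\nu'\text{ and }n\ge0.
\end{equation}

We make two reductions. First, mollifying $b$ preserves (C) and \eqref{e:F} and changes $F$ by a uniformly small amount. So we may assume in the proofs that $F$ is smooth, with bounded derivatives of all positive orders. Second, suppose that $NhL\le2$ and $\lambda\le L$. Then \eqref{e:main} follows from \eqref{e:goal} for $Q=P^N$ and $\varrho=e^{-\lambda Nh}$, because at most $N$ steps expand $W_p$ by a factor of at most $e^2$.

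\subsection{General case}
Put $\varepsilon_d=8^{-d}/4$. We impose the following condition.
\begin{itemize}
\item[(N)] {\it There are $\theta\in(0,1]$, a ball $\Bb$ of radius $s$ and a Borel set $E\subset\Bb$ with $|E|\ge(1-\varepsilon_d)|\Bb|$, such that the law of $\eta$ dominates $\theta$ times the uniform distribution on $E$.}
\end{itemize}
By the Lebesgue density theorem, (N) holds whenever the law of $\xi$ has a nonzero absolutely continuous part. Set
$$\beta=\max\Big\{1,\frac{hLR^2}{\theta s^2}\Big\}.$$

In the next four lemmas, $p\in[2,\infty)$, $r_0=2R$, and
\begin{equation}\label{e:small}
\frac{phL}{\theta}\quad\text{and}\quad\frac{hLR}{\theta s}\quad\text{are smaller than a suitable constant depending only on $d$.}
\end{equation}
Adding a constant to $b$, we assume that $\Bb$ is centred at $0$. Enlarging $R$, we assume that $hLR^2=\beta\theta s^2$. This preserves \eqref{e:small}, since $hLR/(\theta s)=(hL/\theta)^{1/2}$ if $R$ has been changed. It also gives $R\ge4s$.

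We realise the noise through i.i.d.\ pairs $(\eta_j,\omega_j)$. With probability $\theta$, the mark $\omega_j$ equals a symbol $*$ and $\eta_j$ is uniform on $E$. Otherwise $\eta_j$ is drawn from the remaining part of its law and $\omega_j=\eta_j$. For fixed $n$, let $\nu_x$ be the joint law of $X_n$ and $\omega=(\omega_1,\dots,\omega_n)$ when $X_0=x$.

\begin{lemma}\label{l:hell}
Let $k=72d^2\beta/R$, $\epsilon=ke^{-kR}$ and $\lambda_0=Ke^{-kR}/6$. Let $\rho(0)=0$ and $\rho(r)=2-e^{-kr}+\epsilon r$ for $r>0$. Then, with $p_1=3p$, every measurable set $A$ satisfies
$$\big|\nu_x(A)^{1/p_1}-\nu_y(A)^{1/p_1}\big|\le e^{-\lambda_0nh}\rho(|x-y|).$$
\end{lemma}

\begin{proof}
For bounded measurable $u\ge0$, let $Tu(x)=\|u(F(x)+\eta_1,\omega_1)\|_{L^{p_1}}$. The function $x\mapsto\nu_x(A)^{1/p_1}$ is obtained from $\I_A$ by $n$ applications of $T$, the earlier marks being frozen. Also $T$ is homogeneous and $\rho\ge1$ on $(0,\infty)$. It therefore suffices to show that, if $|u(x,\cdot)-u(y,\cdot)|\le\rho(|x-y|)$ for all $x,y$, then
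\begin{equation}\label{e:T}
Tu(x)-Tu(y)\le(1-\lambda_0h)\rho(|x-y|).
\end{equation}
Let $r=|x-y|>0$, $\hat x=F(x)$, $\hat y=F(y)$ and $\hat r=|\hat x-\hat y|>0$. We may assume that $Tu(x)>0$. Put
$$Z=\big(u(\hat x+\eta_1,\omega_1)/Tu(x)\big)^{p_1-1},\qquad\Delta=u(\hat x+\eta_1,\omega_1)-u(\hat y+\eta_1,\omega_1)\le\rho(\hat r).$$
Then $\Ee Z^{q_1}=1$, where $q_1$ is conjugate to $p_1$, and H\"older's inequality gives $Tu(x)-Tu(y)\le\Ee[Z\Delta]$. On $\{\omega_1=*\}$ we regard $Z$ and $\Delta$ as functions of $\eta_1\in E$. Let $E'=\{z\in E:Z(z)\ge1/2\}$.

(1) Suppose that $|E\setminus E'|>\varepsilon_d|\Bb|$. Young's inequality reads $z^{q_1}/q_1+1/p_1-z\ge0$. For $z\le1/2$ its left side is at least $\int_{1/2}^1(1-w^{q_1-1})\,dw\ge1/(8p_1)$. Hence $\Ee Z\le1-\theta\varepsilon_d/(8p_1)\le1-2hL$. Since $\rho(\hat r)\le(1+hL)\rho(r)$ by concavity, \eqref{e:T} follows.

(2) Otherwise we apply the refined basic coupling to the tilted law $Z\cdot\Pp$. Let $s_0=s/d$, let $v$ have the direction of $\hat y-\hat x$ and length $\hat r\wedge s_0$, and let $S=E'\cap(E'-v)$. Then
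$$|S|\ge\big((1-\tfrac1{2d})^d-4\varepsilon_d\big)|\Bb|\ge\tfrac38|\Bb|.$$
Exchanging two terms shows that $\Delta(z)+\Delta(z+v)\le\rho(\hat r+|v|)+\rho(\hat r-|v|)$ for $z\in S$. On $\{\omega_1=*\}$, the tilted law dominates the density $\theta(\I_S+\I_{S+v})/(4|\Bb|)$. Since $\Ee Z\le1$ and $\rho$ is concave,
$$\Ee[Z\Delta]\le\rho(\hat r)+\frac\theta{12}\big(\rho(\hat r+|v|)+\rho(\hat r-|v|)-2\rho(\hat r)\big).$$
The bracket is at most $-1$ if $\hat r\le s_0$, and at most $-k^2s_0^2e^{-k\hat r}$ otherwise. We have $ks_0\le1$ by \eqref{e:small}, and $\theta k^2s_0^2/12=6hLRk$. Therefore
$$\Ee[Z\Delta]\le\rho(\hat r)-6hLRke^{-k\hat r},$$
and the right side is increasing in $\hat r$.

If $r\le R$, then $\hat r\le r+hLR$, $khLR\le1/72$ and $\epsilon\le ke^{-kr}$. So the right side is at most $\rho(r)-3hLR\epsilon$, while $\rho(r)\le3$. If $r>R$, it is at most $\rho(r)-hK\epsilon r/2$, while $\rho(r)\le3r/R$. As $\epsilon R\ge e^{-kR}$, \eqref{e:T} holds in both cases.
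\end{proof}

\begin{lemma}\label{l:a4}
For $f\in\Cc$ and $n\ge0$, we have $D(P^nf)\le C_p(1+nhL)e^{-\lambda_0nh}[Df]_{P^n}$.
\end{lemma}

\begin{proof}
Let $|x-y|\le2R$, let $\bar\nu=\nu_x+\nu_y$, and define $q_2<q$ by $1/q_2=1-1/(2p)$. Since $\rho(2R)\le3$, Lemma \ref{l:hell} gives
$$|\nu_x(A)-\nu_y(A)|\le9pe^{-\lambda_0nh}\,\bar\nu(A)^{1-1/(3p)}.$$
We integrate this over the level sets of a bounded function $\Psi$ and use Markov's inequality. As $q_2(1-1/(3p))>1$, we obtain
\begin{equation}\label{e:layer}
|\nu_x(\Psi)-\nu_y(\Psi)|\le C_pe^{-\lambda_0nh}\|\Psi\|_{L^{q_2}(\bar\nu)}.
\end{equation}

Let $(\eta'_j)$ be a conditionally independent copy of $(\eta_j)$ given the marks. Let $X$ and $X'$ be the corresponding chains started at $x$. Take $\Psi(z,\omega)=f(z)-\Ee[f(X'_n)\mid\omega]$, so that the left side of \eqref{e:layer} is $|P^nf(x)-P^nf(y)|$. By Jensen's inequality and the synchronous coupling,
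$$\|\Psi\|_{L^{q_2}(\nu_x)}\le\|f(X_n)-f(X'_n)\|_{L^{q_2}},\qquad\|\Psi\|_{L^{q_2}(\nu_y)}\le\|\Psi\|_{L^{q_2}(\nu_x)}+[Df]_{P^n}(x).$$
It remains to bound $\|f(X_n)-f(X'_n)\|_{L^{q_2}}$, which we do by replacing the noise piece by piece.

Let $N_1=\lfloor1/(32hL)\rfloor$ and $\tau_0=0$. Let $\tau_{i+1}$ be the first $j>\tau_i$ at which $j-\tau_i=N_1$ or $|\sum_{\tau_i<l\le j}(\eta'_l-\eta_l)|\ge R/2$. The summands are i.i.d.\ and symmetric, are bounded by $2s\le R/2$, and have second moment at most $4\theta s^2$. By Kolmogorov's inequality, each of the i.i.d.\ increments $\tau_{i+1}-\tau_i$ equals $N_1$ with probability at least $1-16N_1\theta s^2/R^2\ge1/2$. Hence $\Pp(\tau_i<n)\le2^{n/N_1}(3/4)^i$.

Let $X^{(i)}$ start at $x$ and use the noise $\eta'$ up to time $\tau_i$ and $\eta$ afterwards. Since $\tau_i$ is a stopping time, $X^{(i)}$ has the law of $X$. The chains $X^{(i)}$ and $X^{(i+1)}$ agree up to $\tau_i$. By Gronwall's lemma they stay within $R(1+hL)^{N_1}\le2R$ up to $\tau_{i+1}$, and by \eqref{e:F} they stay within $2R$ afterwards. Thus
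$$|f(X_n)-f(X'_n)|\le\sum_{i\ge0}\I_{\{\tau_i<n\}}Df(X_n^{(i)}).$$
By H\"older's inequality, the $L^{q_2}$ norm of the right side is at most
$$\sum_{i\ge0}\Pp(\tau_i<n)^{1/(2p)}\,[Df]_{P^n}(x)\le C_p(1+nhL)[Df]_{P^n}(x).\qedhere$$
\end{proof}

To check (a1)--(a3), we extract a smooth component from a few steps of the chain. Let $\gamma(z)=s^{-d}\gamma_1(z/s)$, where the probability density $\gamma_1$ is proportional to $\exp(-1/(1-64|z|^2))\I_{\{|z|<1/8\}}$. Put $\ell=2\lceil1/\theta\rceil$ and $\kappa=8hL/\theta$.

\begin{lemma}\label{l:split}
There are $\vartheta\in(0,1/2]$ depending only on $d$, a probability measure $\pi$, and smooth maps $c_w$ with $\|\nabla c_w-\mathrm{Id}\|\le\kappa$, such that
\begin{equation}\label{e:minor}
P^\ell(x,dz)\ge2\vartheta\|\gamma\|_\infty\,\pi(\{w:|z-c_w(x)|<s/4\})\,dz .
\end{equation}
Define Markov kernels $\Gamma$ and $\Gamma'$ by
$$\Gamma(x,dz)=\int\gamma(z-c_w(x))\,\pi(dw)\,dz,\qquad P^\ell=\vartheta\Gamma+(1-\vartheta)\Gamma'.$$
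Both preserve $\Cc$, and there are matrices $U(x,z)$ with $\|U-\mathrm{Id}\|\le3\kappa$ such that
\begin{equation}\label{e:U}
\partial_v\Gamma'f(x)=\int\langle\nabla f(z),U(x,z)v\rangle\,\Gamma'(x,dz),\qquad f\in\Cc,\ v\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
With probability at least $(1-e^{-1})^2>1/3$, at least two of the first $\ell$ marks equal $*$. On this event, let $\zeta_1,\zeta_2$ be the first two noises marked $*$. Let $w$ collect all the marks and the other noises, and let $\pi$ be its conditional law. Write $X_\ell=\Psi_w(x,\zeta_1,\zeta_2)$ and $c_w(x)=\Psi_w(x,0,0)$. The three partial Jacobians of $\Psi_w$ are products of at most $\ell$ matrices of the form $\mathrm{Id}+h\nabla b$. They therefore lie within $(1+hL)^\ell-1\le\kappa\le1/3$ of $\mathrm{Id}$.

Fix $z$ with $|z-c_w(x)|<s/4$, and define $T$ by $\Psi_w(x,\zeta_1,T(\zeta_1))=z$. Then $T$ is a diffeomorphism with $|\det\nabla T|\ge2^{-d}$, and $|T(\zeta_1)|\le7s/8$ for $|\zeta_1|\le s/4$. Hence
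$$|\{\zeta_1\in E:T(\zeta_1)\in E\}|\ge\big(4^{-d}-(1+2^d)\varepsilon_d\big)|\Bb|\ge\tfrac124^{-d}|\Bb|.$$
Given $w$, the density of $X_\ell$ at $z$ is thus at least $\frac12(3/16)^d/|\Bb|$. This proves \eqref{e:minor}. The derivatives of $c_w$ are bounded uniformly in $w$, so $\Gamma$ and $\Gamma'$ preserve $\Cc$.

Differentiating $P^\ell f$ and $\Gamma f$ under the expectation gives
$$(1-\vartheta)\partial_v\Gamma'f(x)=(1-\vartheta)\Gamma'\partial_vf(x)+\int\langle\nabla f(z),\mathcal E(x,dz)v\rangle,$$
where $\mathcal E$ is a matrix-valued kernel with variation at most $\kappa(P^\ell+\vartheta\Gamma)$. Since $2\vartheta\Gamma\le P^\ell$, this is at most $3\kappa(1-\vartheta)\Gamma'$. The Radon--Nikodym theorem for kernels yields \eqref{e:U}.
\end{proof}

Let $\Lambda_0=1+3\kappa$, $N=\lfloor1/(6\kappa)\rfloor$ and $Q=P^{\ell N}$. Then $\Lambda_0^N\le2$, $\ell NhL\le1/12$ and $N\ge\theta/(96hL)$. Expand $Q=(\vartheta\Gamma+(1-\vartheta)\Gamma')^N$ into weighted words. Let $G$ be the sum of those containing at least $N_0=\lceil\vartheta N/2\rceil$ letters $\Gamma$, and let $B=Q-G$.

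\begin{lemma}\label{l:a123}
Conditions {\rm(a1)--(a3)} hold with $\Lambda=2$, any $\varrho\in[e^{-1/12},1)$, and $H=\exp(C_{d,p}\beta)$.
\end{lemma}

\begin{proof}
(a1) By Lemma \ref{l:split}, every word $W$ satisfies $|\nabla Wf|\le2W|\nabla f|$. By Chernoff's bound and \eqref{e:small}, $B1\le e^{-\vartheta N/8}\le5^{-p}\le(\varrho/4)^p$.

(a2) Fix a word $W=T_1\cdots T_N$ with $k\ge N_0$ letters $\Gamma$, and run the corresponding chain $(Y_i)$ from $x$. If $T_i=\Gamma$, write $Y_i=c_{w_i}(Y_{i-1})+\zeta_i$ with $w_i\sim\pi$ and $\zeta_i\sim\gamma$, and put $U_i=\nabla c_{w_i}(Y_{i-1})$. Otherwise put $U_i=U(Y_{i-1},Y_i)$. For a unit vector $v$, let $v_i=U_i\cdots U_1v$, so that $|v_i|\le2$. By \eqref{e:U}, for every $i$,
$$\partial_vWf(x)=\Ee\langle\nabla(T_{i+1}\cdots T_Nf)(Y_i),v_i\rangle .$$
If $T_i=\Gamma$, then $v_i$ does not depend on $\zeta_i$, and we can integrate by parts in $\zeta_i$. Averaging over these $i$ gives
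$$\partial_vWf(x)=-\Ee\Big[f(Y_N)\,\frac1k\sum_{i:\,T_i=\Gamma}\langle\nabla\log\gamma(\zeta_i),v_i\rangle\Big].$$
The summands are martingale differences with $L^p$ norm at most $C_{d,p}/s$. The inequalities of H\"older and Burkholder give
$$|\nabla Wf|\le\frac{C_{d,p}}{s\sqrt{N_0}}\,[f]_W\le\frac{C'_{d,p}\sqrt\beta}{R}\,[f]_W .$$
Summing over the words and using Jensen's inequality proves (a2).

(a3) Let $\delta=8R/(\vartheta N)$. Then $\delta\le s/8$ by \eqref{e:small}, and $N\delta^2/s^2\le C_d\beta$. Let $u_{j,k}$ be the result of applying to $u$ the weighted sum of the words of length $j$ with at least $k$ letters $\Gamma$. We claim that, for $A=\exp(C_dp\delta^2/s^2)$,
\begin{equation}\label{e:harn}
u_{j,k}(y)\le M_j(x):=A^j[u]_{P^{\ell j}}(x)\qquad\text{whenever }|x-y|\le k\delta\Lambda_0^{-j}.
\end{equation}
For $k=0$ this is Jensen's inequality, and for $j=0<k$ the left side vanishes.

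Assume \eqref{e:harn} for $j$, and let $k\ge1$ and $|x-y|\le k\delta\Lambda_0^{-j-1}$. We have
$$u_{j+1,k}=\vartheta\Gamma u_{j,k-1}+(1-\vartheta)\Gamma'u_{j,k}.$$
By \eqref{e:U} and Lemma \ref{l:dual}, $W_\infty(\Gamma'(x,\cdot),\Gamma'(y,\cdot))\le\Lambda_0|x-y|$. Hence $\Gamma'u_{j,k}(y)\le\Gamma'M_j(x)$. Put $v_w=(c_w(y)-c_w(x))/k$, so that $|v_w|\le\delta$. The induction hypothesis gives $u_{j,k-1}(c_w(y)+z)\le M_j(c_w(x)+v_w+z)$. Consequently
$$u_{j+1,k}(y)\le P^\ell M_j(x)+\vartheta\iint M_j(z)\big(\gamma(z-c_w(x)-v_w)-\gamma(z-c_w(x))\big)\,dz\,\pi(dw).$$
By \eqref{e:minor}, the right side equals $\int M_j(1+\Delta)\,dP^\ell(x,\cdot)$, where $\Delta\ge-1$ has mean zero and $|\Delta|\le C_d\delta/s$. Hoeffding's lemma gives
$$\int(1+\Delta)^p\,dP^\ell(x,\cdot)\le\int e^{p\Delta}\,dP^\ell(x,\cdot)\le A^p.$$
H\"older's inequality now proves \eqref{e:harn} for $j+1$. Finally take $j=N$ and $k=N_0$, and note that $N_0\delta\Lambda_0^{-N}\ge2R$.
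\end{proof}

\begin{theorem}\label{t:general}
Suppose that {\bf(C)} and {\rm(N)} hold, and let $p\in[1,\infty)$. There is $c_d>0$, depending only on $d$, such that if
$$h\le\frac K{2L^2},\qquad phL\le c_d\theta,\qquad hLR\le c_d\theta s,$$
then \eqref{e:main} holds with
$$\lambda=\frac K{12}\,e^{-72d^2\beta}$$
and a constant $C$ depending only on $d$, $p$, $L/K$ and an upper bound for $\beta$.
\end{theorem}

\begin{proof}
Apply the lemmas above with exponent $p\vee2$, and note that $\lambda=\lambda_0/2$. Let $\varrho=e^{-\lambda\ell Nh}\ge e^{-1/12}$. Lemma \ref{l:a123} gives (a1)--(a3), and Lemma \ref{l:a4} gives (a4) with $H=C_p(1+L/\lambda)$. Now use Theorem \ref{t:abstract}.
\end{proof}

\begin{remark}
The noise condition in \cite[Theorem 3.3]{HMW} is that the law $\mu$ of $\xi$ satisfies $\inf_{|z|\le\kappa_0}(\mu\wedge(\delta_z*\mu))(\R^d)>0$ for some $\kappa_0>0$. A singular $\mu$ is singular to almost all of its translates, by Fubini's theorem. So this condition implies (N), with $\theta$ and $s/g(h)$ depending only on $\mu$.

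Theorem \ref{t:general} thus applies as soon as $ph$ and $h/g(h)$ are small, although our thresholds are smaller than those of \cite{HMW}. If $g(h)\ge\sigma\sqrt h$ for some $\sigma>0$, however small, then $\beta$ is bounded, and $C$ and $\lambda$ can be chosen independently of $h$.
\end{remark}

\begin{example}\label{ex:sharp}
Let $d=1$ and
\begin{equation}\label{e:well}
b(x)=-Lx+2L\max\{-a,\min\{x,a\}\}.
\end{equation}
Then (C) holds with $K=L/2$ and $R=8a$. Take $a=1$.

(i) {\it The bound on $ph$ is needed, and $p=\infty$ fails.} Let $\xi$ equal $0$ with probability $1/2$ and be uniform on $[-1,1]$ otherwise. For fixed $n$ and small $y$, the measure $\delta_yP^n$ consists of an atom of mass $2^{-n}$ at $(1+hL)^ny$ and a part with uniformly bounded density. Hence
$$\liminf_{y\to0}|y|^{-1}W_p(\delta_0P^n,\delta_yP^n)\ge\tfrac12(1+hL)^n2^{-n/p}.$$
So \eqref{e:main} fails whenever $(1+hL)^p>2$.

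(ii) {\it The bound on $h/g(h)$ is needed.} If $|\xi|\le1$ and $g(h)\le hL$, then $[1,\infty)$ and $(-\infty,-1]$ are both invariant.

(iii) {\it Condition {\rm(N)} cannot be dropped.} Let $\xi=\pm1$ with equal probabilities and $g(h)=\sqrt h$. Let $A_n$ be the event that the chain started at $0$ stays in $(-1,1)$ up to time $n$. Since $\delta_0P^n$ has finite support, the lower limit in (i) is at least $(1+hL)^n\Pp(A_n)^{1/p}$. The invariance principle, applied on unit time intervals, gives $\Pp(A_n)\ge e^{-C'(1+nh)}$ uniformly for small $h$. So for $p>2C'/L$, \eqref{e:main} fails for all small $h$.
\end{example}

\subsection{Special case: Gaussian noise}
Let $\eta=\sqrt t\,Z$, where $t=\sigma^2h$, $\sigma>0$, and $Z$ is a standard normal vector. Then $Pf=(\mathsf H_tf)\circ F$, where $\mathsf H_tf(x)=\Ee f(x+\sqrt tZ)$. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$.

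Let $\rho$ be continuous and nondecreasing on $[0,\infty)$, with $\rho(0)=0$ and at most linear growth. Extend it to an odd function and put $\bar\rho(r)=\Ee\rho(r+2\sqrt tZ_1)$. The function $\bar\rho$ is nondecreasing. By the reflection principle, $\bar\rho(r)$ is the expected $\rho$-distance at time $t$ of two Brownian motions started at distance $r$ and coupled by reflection. So the next condition says that the reflection coupling contracts $\rho$.
\begin{itemize}
\item[(G)] {\it There are $\kappa\in(0,1]$, $\lambda\in(0,L]$ and $\rho$ as above such that $\kappa r\le\rho(r)\le r$ for $r\ge0$, and $\bar\rho(|F(x)-F(y)|)\le e^{-\lambda h}\rho(|x-y|)$ for all $x,y$.}
\end{itemize}
This condition is preserved when $F$ is mollified. Functions $\rho$ of this kind go back to \cite{E16,EM19}. Here is an explicit one.

\begin{lemma}\label{l:rho}
Let $\beta_0=LR^2/\sigma^2$. Then {\rm(G)} holds with
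$$\lambda=\frac{K}{33(1+\beta_0)}\,e^{-(1+hL/2)\beta_0/4},\qquad\kappa=\lambda/K .$$
\end{lemma}

\begin{proof}
Let $\delta=L/(1+\beta_0)$, and define $l>0$ by $\sqrt{1+4t/l^2}=(1+hL)/(1-h\delta)$. Put
$$\rho_0(r)=\int_0^re^{-w^2/(2l^2)}\,dw,\qquad\epsilon=\frac\delta{2L}e^{-R^2/(2l^2)}\le\frac12,\qquad\rho(r)=\frac{\rho_0(r)+\epsilon r}{1+\epsilon}.$$
A Gaussian convolution gives $\bar\rho_0(r)=\rho_0(r/\sqrt{1+4t/l^2})$. Hence, for $r=|x-y|$ and $\hat r=|F(x)-F(y)|$,
$$\bar\rho_0(\hat r)\le\rho_0((1-h\delta)r)\le\rho_0(r)-h\delta re^{-r^2/(2l^2)}.$$
Using \eqref{e:F} separately for $r\le R$ and $r>R$, we get
$$\bar\rho_0(\hat r)+\epsilon\hat r\le\rho_0(r)+\epsilon r-hK\epsilon r/2 .$$
Thus $\bar\rho(\hat r)\le(1-hK\epsilon/3)\rho(r)$. Since $(1-h\delta)^{-2}\le1+6h\delta$ and $\delta R^2\le\sigma^2$, we have $R^2/(2l^2)\le(1+hL/2)\beta_0/4+27/16$. So $K\epsilon/3\ge\lambda$, and $\rho(r)\ge2\epsilon r/3\ge\kappa r$.
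\end{proof}

The key fact is that the reflection coupling also controls the nonlinear operator $u\mapsto\Phi^{-1}(\mathsf H_t\Phi(u))$. Part (i) below is the reverse isoperimetric bound of \cite{BL96}.

\begin{lemma}\label{l:quantile}
Let $u\in\Cc$ and $v=\Phi^{-1}(\mathsf H_t\Phi(u))$.
\begin{itemize}
\item[{\rm(i)}] If $|\nabla u|\le A$, then $|\nabla v|\le(t+A^{-2})^{-1/2}$.
\item[{\rm(ii)}] If $|u(x)-u(y)|\le\rho(|x-y|)$ for all $x,y$, then $|v(x)-v(y)|\le\bar\rho(|x-y|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z'$ be an independent standard normal variable, and let $S=\{-Z'\le u(x+\sqrt tZ)\}$. Then $\Pp(S)=\Phi(v(x))$. For a unit vector $e$, the derivative $\partial_e\Phi(v)(x)$ equals $t^{-1/2}\Ee[\langle e,Z\rangle\I_S]$, and it is also at most $A\,\Ee[Z'\I_S]$. Combine these with weights $tA^2/(1+tA^2)$ and $1/(1+tA^2)$. We obtain $\partial_e\Phi(v)(x)\le\Ee[Y\I_S]$, where $Y$ is centred normal with variance $(t+A^{-2})^{-1}$. Among events of given probability, $\Ee[Y\I_S]$ is largest for an upper level set of $Y$. So it is at most $(t+A^{-2})^{-1/2}\Phi'(v(x))$.

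(ii) The function $v_s=\Phi^{-1}(\mathsf H_{t-s}\Phi(u))$, $0\le s\le t$, is bounded with bounded derivatives, and it solves
$$\partial_sv_s+\tfrac12\Delta v_s=\tfrac12v_s|\nabla v_s|^2.$$
Write $y=x+re$ with $|e|=1$. Let $W$ be a Brownian motion, let $r_s=r-2\langle e,W_s\rangle$, and let $\tau$ be the first zero of $r_s$. Up to time $t\wedge\tau$, solve
$$dX_s=dW_s+a_s\,ds,\qquad Y_s=X_s+r_se,\qquad a_s=-\tfrac12v_s(Y_s)\big(\nabla v_s(X_s)+\nabla v_s(Y_s)\big),$$
with $X_0=x$. The coefficients are bounded and Lipschitz. The process $Y$ is driven by the reflected Brownian motion and has the same drift $a_s$. By It\^o's formula, $\Theta_s=v_s(X_s)-v_s(Y_s)$ has drift
$$\tfrac12v_s(X_s)|\nabla v_s(X_s)|^2-\tfrac12v_s(Y_s)|\nabla v_s(Y_s)|^2+\langle a_s,\nabla v_s(X_s)-\nabla v_s(Y_s)\rangle=\tfrac12|\nabla v_s(X_s)|^2\,\Theta_s .$$
Hence $\Theta_s\exp(-\frac12\int_0^s|\nabla v_w(X_w)|^2dw)$ is a bounded martingale, and
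$$|v(x)-v(y)|=|\Theta_0|\le\Ee|\Theta_{t\wedge\tau}|\le\Ee\rho(r_{t\wedge\tau})=\bar\rho(r).\qedhere$$
\end{proof}

\begin{theorem}\label{t:gauss}
For Gaussian noise, let $\kappa$ and $\lambda$ be any constants satisfying {\rm(G)}, for instance those of Lemma \ref{l:rho}. Then \eqref{e:main} holds for all $p\in[1,\infty]$, with this $\lambda$ and
$$C=e^6\kappa^{-1}\exp\big(28L/(\kappa^2\lambda)\big).$$
Moreover, for $f\in\Cc$ with values in $[0,1]$ and all $n$,
\begin{equation}\label{e:bobkov}
I(P^nf)\le P^n\sqrt{I(f)^2+\sigma^2C^2\lambda^{-1}|\nabla f|^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $a_n\le(1+hL)^n$ be the best constant in $|\nabla P^nf|\le a_nP^n|\nabla f|$, $f\in\Cc$. Put $C_n^2=t\sum_{j<n}a_j^2$ and $N=\lceil1/(hL)\rceil$, so that $(1+hL)^N\le e^2$. We bound $a_n$ in terms of $C_n$ and then use Gronwall's lemma.

(1) For $n\ge1$, let $A_n$ be the supremum of the Lipschitz constants of $\Phi^{-1}(P^nf)$, over $f\in\Cc$ with values in a compact subset of $(0,1)$. By approximation,
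\begin{equation}\label{e:rev}
|\nabla P^nf|\le A_nI(P^nf)\qquad\text{for all }f\in\Cc\text{ with }0\le f\le1 .
\end{equation}
Lemma \ref{l:quantile}(i) gives $A_1^{-2}\ge(1+hL)^{-2}t$ and $A_{n+1}^{-2}\ge(1+hL)^{-2}(A_n^{-2}+t)$. So $A_N^2\le e^4/(Nt)$. In particular $\Phi^{-1}(P^Nf)$ has modulus of continuity $A_N\kappa^{-1}\rho$. By Lemma \ref{l:quantile}(ii) and (G),
\begin{equation}\label{e:An}
A_n\le e^2\kappa^{-1}(Nt)^{-1/2}e^{-\lambda(n-N)h},\qquad n\ge N .
\end{equation}

(2) Bobkov's inequality \cite{B97} states that $I(\mathsf H_t\varphi)\le\mathsf H_t\sqrt{I(\varphi)^2+t|\nabla\varphi|^2}$ for smooth $\varphi$ with values in $[0,1]$. Let $c_k=t\sum_{k\le j<n}a_j^2$ and
$$J_k=\sqrt{I(P^kf)^2+c_k(P^k|\nabla f|)^2}.$$
Bobkov's inequality for $\varphi=P^kf$, followed by Minkowski's inequality, gives $J_{k+1}\le PJ_k$. Hence
\begin{equation}\label{e:bob2}
I(P^nf)\le P^n\sqrt{I(f)^2+C_n^2|\nabla f|^2}\le P^nI(f)+C_nP^n|\nabla f|.
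\end{equation}

(3) Let $f\in\Cc$ be arbitrary. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $f_c=\chi((f-c)/\epsilon)$. Pointwise,
$$\int_\R\nabla f_c\,dc=\nabla f,\qquad\int_\R|\nabla f_c|\,dc=|\nabla f|,\qquad\int_\R I(f_c)\,dc\le\epsilon .$$
Apply \eqref{e:rev} and \eqref{e:bob2} to $f_c$, integrate in $c$, and let $\epsilon\to0$. This gives $a_n\le A_nC_n$.

(4) It follows that $C_{n+1}^2\le(1+tA_n^2)C_n^2$. We have $C_N^2\le e^4Nt$. By \eqref{e:An} and $1-e^{-2\lambda h}\ge\lambda h$, we also have $\sum_{n\ge N}tA_n^2\le e^4L/(\kappa^2\lambda)$. Therefore
$$C_n\le e^2(Nt)^{1/2}\exp\big(28L/(\kappa^2\lambda)\big)\qquad\text{for all }n.$$
With \eqref{e:An}, this yields $a_n\le Ce^{-\lambda nh}$ for $n\ge N$, and the same bound is trivial for $n<N$. Lemma \ref{l:dual} with $q=1$ proves \eqref{e:main}. Finally $C_n^2\le\sigma^2C^2/\lambda$, so \eqref{e:bobkov} follows from \eqref{e:bob2}.
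\end{proof}

The proofs in this subsection use nothing about $F$ beyond \eqref{e:F}, with $K\le L$ and $hL\le1/2$. This allows drifts such as $x-|x|^2x$ in the diffusion limit.

\begin{corollary}\label{c:sde}
Let $0<K\le L$ and $R,\sigma>0$. Let $b$ be locally Lipschitz, and suppose that $\langle x-y,b(x)-b(y)\rangle$ is at most $L|x-y|^2$ for all $x,y$, and at most $-K|x-y|^2$ for $|x-y|\ge R$. Then the semigroup of $dX_t=b(X_t)\,dt+\sigma\,dW_t$ satisfies
$$W_p(\nu P_t,\nu'P_t)\le Ce^{-\lambda t}W_p(\nu,\nu'),\qquad t\ge0,\ p\in[1,\infty],$$
where $\lambda=Ke^{-\beta_0/4}/(33(1+\beta_0))$, $\beta_0=LR^2/\sigma^2$, and $C$ depends only on $\beta_0$ and $L/K$. Inequality \eqref{e:bobkov} also holds for $P_t$.
\end{corollary}

\begin{proof}
Let $F$ be the time-$h$ flow of $\dot x=b(x)$. It satisfies \eqref{e:F} with $L$ and $R$ replaced by $(e^{hL}-1)/h$ and $e^{hK}R$. The resulting chain is the skeleton of the solution of
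$$X^h_t=X_0+\int_0^tb(X^h_s)\,ds+\sigma W_{h\lfloor t/h\rfloor}.$$
The diffusion does not explode and $b$ is locally Lipschitz, so $X^h\to X$ locally uniformly almost surely as $h\to0$. Apply Theorem \ref{t:gauss} and the lower semicontinuity of $W_p$ under weak convergence.
\end{proof}

\begin{remark}
The passage from $W_1$ to $W_\infty$ in Theorem \ref{t:gauss} costs nothing in the rate. The prefactor $C$, which is doubly exponential in $\beta_0$, has not been optimised. By \cite{BL96}, \eqref{e:bobkov} implies a logarithmic Sobolev inequality. Its constant is independent of the time, the starting point and the dimension, and no reversibility is needed.
\end{remark}

\subsection{Special case: heavy-tailed noise}
Let $\alpha\in(0,2)$ and $g(h)=h^{1/\alpha}$, and assume the following.
\begin{itemize}
\item[(S)] {\it The vector $\xi$ has a density $m$ such that, for some $M\ge1$, the function $\log m$ is $M$-Lipschitz and $M^{-1}\le m(z)(1+|z|)^{d+\alpha}\le M$.}
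\end{itemize}
The rotationally invariant $\alpha$-stable law satisfies (S); see \cite{BJ07}. In this subsection $c,c_i,C_i$ depend only on $d,\alpha,M$. We take $q=1$ and $r_0=4R$, and assume that $h\le R^\alpha$.

Let $m_h$ be the density of $\eta$, and write $k\star u(x)=\int u(x+z)k(z)\,dz$. For $r\ge h^{1/\alpha}$, put
$$k_r(z)=M^{-1}h(r+|z|)^{-d-\alpha}.$$
Then $k_r\le m_h$, and $\log k_r$ is $(d+\alpha)/r$-Lipschitz. Suppose that $u\ge0$ satisfies $u(y)\le Hu(x)$ whenever $|x-y|\le r$. Splitting the integrals at $|z|=r$ gives
$$m_h\star u\le Hu+2^{d+\alpha}M^2\,k_r\star u,\qquad k_r\star u\ge cH^{-1}hr^{-\alpha}u.$$
Therefore
\begin{equation}\label{e:tail}
k_r\star u\ge c_1H^{-2}hr^{-\alpha}\,m_h\star u .
\end{equation}

\begin{lemma}\label{l:loglip}
Let $N=\lceil1/(hL)\rceil$. Then $|\nabla P^Nf|\le C_1L^{1/\alpha}P^Nf$ for all $0\le f\in\Cc$.
\end{lemma}

\begin{proof}
Let $A_n$ be the best constant in $|\nabla P^nf|\le A_nP^nf$. The sequence is nonincreasing, and $A_1\le2Mh^{-1/\alpha}$. Let $u=P^nf$ and $r=2\max\{d+\alpha,M\}/A_n\ge h^{1/\alpha}$. Then
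$$|\nabla(m_h\star u)|\le(m_h-k_r)\star|\nabla u|+|\nabla k_r|\star u\le A_n\big(m_h\star u-\tfrac12k_r\star u\big).$$
By \eqref{e:tail} with $H=e^{rA_n}$, we obtain $A_{n+1}\le(1+hL)(1-c_2hA_n^\alpha)A_n$. If $c_2A_N^\alpha\le2L$, we are done. Otherwise $A_{n+1}^{-\alpha}\ge A_n^{-\alpha}+c_2\alpha h/2$ for all $n<N$, and so $A_N^{-\alpha}\ge c_2\alpha/(4L)$.
\end{proof}

Let $R_1=8(d+\alpha)R$ and $\rho(r)=\max\{1,r/(2R)\}^{1/2}$. We say that a pair $(\psi,u)$ of bounded functions, with $u\ge0$, \emph{has constant} $\kappa$ if
$$|\psi(y)-\psi(x)|\le\kappa\rho(|x-y|)u(x)\qquad\text{whenever }|x-y|\le4R.$$

\begin{lemma}\label{l:pair}
Suppose that $(\psi,u)$ has constant $\kappa$, and that $u(y)\le Hu(x)$ for $|x-y|\le R_1$. Then $(P\psi,Pu)$ has constant $(1-h\lambda_H)\kappa$, where $\lambda_H=\min\{K/4,\,c_1H^{-2}R_1^{-\alpha}/8\}$.
\end{lemma}

\begin{proof}
Let $|x-y|\le4R$ and $v=F(y)-F(x)$. If $|v|>2R$, then $\rho(|v|)\le(1-hK/4)\rho(|x-y|)$ by \eqref{e:F}, and the synchronous coupling gives the claim.

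If $|v|\le2R$, put $k=k_{R_1}$ and $w(z)=\frac12\min\{k(z),k(z+v)\}$. Both $w(z)$ and $w(z-v)$ lie between $\frac38k(z)$ and $\frac12k(z)$. With $z'=F(x)+z$, the refined basic coupling is the identity
\begin{align*}
P\psi(y)-P\psi(x)&=\int\big(\psi(z'+v)-\psi(z')\big)\big(m_h(z)-w(z)-w(z-v)\big)\,dz\\
&\quad+\int\big(\psi(z'+2v)-\psi(z')\big)w(z)\,dz .
\end{align*}
The absolute value of the right side is at most
$$\kappa\int u(z')\big(m_h(z)-w(z-v)+(\sqrt2-1)w(z)\big)\,dz\le\kappa\int u(z')\big(m_h(z)-\tfrac18k(z)\big)\,dz .$$
Now apply \eqref{e:tail}.
\end{proof}

\begin{theorem}\label{t:stable}
Suppose that {\bf(C)} and {\rm(S)} hold, that $g(h)=h^{1/\alpha}$, and that $h\le\min\{K/(2L^2),R^\alpha\}$. Then \eqref{e:main} holds for all $p\in[1,\infty]$ with
$$\lambda=c\min\{K,R^{-\alpha}\}.$$
Here $c>0$ depends only on $d,\alpha,M$, and $C$ depends only on $d,\alpha,M,K,L,R$.
\end{theorem}

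\begin{proof}
We apply Theorem \ref{t:abstract} with $p=\infty$, $Q=G=P^N$ and $B=0$. Condition (a1) holds with $\Lambda=e^2$. By approximation, Lemma \ref{l:loglip} extends to bounded continuous functions and gives (a2) and (a3).

To check (a4), let $u_n=P^n(Df)$. By Lemma \ref{l:loglip}, for $n\ge N$ the function $u_n$ satisfies the hypothesis of Lemma \ref{l:pair} with $H_0=\exp(C_1L^{1/\alpha}R_1)$. In particular, the pair $(u_N,u_N)$ has constant $H_0$. So $(u_n,u_n)$ has constant $H_0(1-h\lambda_{H_0})^{n-N}$. Cut a segment of length at most $R_1$ into pieces of length at most $4R$. We see that there is $n_1$, with $n_1h$ bounded in terms of $d,\alpha,M,K,L,R$, such that $u_n$ satisfies the same hypothesis with $H=2$ for all $n\ge n_1$.

The synchronous coupling shows that $(P^nf,u_n)$ has constant $1$ for every $n$. Applying Lemma \ref{l:pair} with $H=2$ from time $n_1$ onwards gives
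$$D(P^nf)\le\sqrt2\,e^{-\lambda_2(n-n_1)h}P^n(Df),\qquad n\ge0.$$
This is (a4) with $\varrho=e^{-\lambda_2Nh}$, and $\lambda_2\ge c\min\{K,R^{-\alpha}\}$.
\end{proof}

\begin{remark}
For rotationally invariant stable noise, $L\ge2K$ and small $h$, the order of $\lambda$ is optimal even for $p=1$. The drift $b(x)=-Kx$ forces $\lambda\le2K$.

For the other bound, use \eqref{e:well} in the first coordinate, with $2K$ in place of $L$ and $a=R/8$, and the drift $-2Kx_i$ in the other coordinates. The first coordinate is then a Markov chain by itself, so let $d=1$. Let $\phi=\chi(\cdot/a)$, where $\chi\in\Cc$ is odd, nondecreasing and constant on $[1,\infty)$, with $\chi'(0)>0$. The fractional Laplacian of $\chi$ is odd, bounded and Lipschitz. Hence $|m_h\star\phi-\phi|\le C'ha^{-\alpha}\phi$ on $[0,\infty)$. Also $\phi\circ F\ge\phi$ there, so $P\phi\ge(1-C'ha^{-\alpha})\phi$ on $[0,\infty)$.

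Since $m_h$ is symmetric and unimodal, $P$ preserves the class of odd functions that are nonnegative on $[0,\infty)$. Thus
$$W_1(\delta_aP^n,\delta_{-a}P^n)\ge c'a(1-C'ha^{-\alpha})^n,$$
which forces $\lambda\le C''R^{-\alpha}$.
\end{remark}

\section{Appendix}

The following lemma is due to Kuwada \cite{K10,K13}. We include his argument in the form needed here.

\begin{lemma}\label{l:dual}
Let $q\in[1,\infty)$ be conjugate to $p$. Let $T$ be a Markov kernel that preserves $\Cc$ and satisfies $|\nabla Tf|\le a(T|\nabla f|^q)^{1/q}$ for all $f\in\Cc$. Then $W_{p'}(\nu T,\nu'T)\le aW_{p'}(\nu,\nu')$ for all $\nu,\nu'$ and all $p'\in[1,p]$.
\end{lemma}

\begin{proof}
The hypothesis persists when $q$ increases. The case $p'=\infty$ follows by letting $p'\to\infty$. The case $p'=1$ follows from the bound for Dirac masses and the convexity of $W_1$. So we may assume that $p'=p\in(1,\infty)$.

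For bounded Lipschitz $f$, the Hopf--Lax function
$$f_t(x)=\inf_y\Big\{f(y)+\frac{|x-y|^p}{pt^{p-1}}\Big\}$$
is bounded and Lipschitz in $(t,x)$, and it solves $\partial_tf_t+|\nabla f_t|^q/q=0$ almost everywhere. By Jensen's inequality, its mollifications $\varphi$ satisfy $\partial_t\varphi_t+|\nabla\varphi_t|^q/q\le0$. Along $x_t=x+t(y-x)$, Young's inequality gives
$$\frac d{dt}T\varphi_t(x_t)\le-\frac1qT|\nabla\varphi_t|^q(x_t)+a|x-y|\big(T|\nabla\varphi_t|^q(x_t)\big)^{1/q}\le\frac{(a|x-y|)^p}p .$$
Hence $Tf_1(y)-Tf(x)\le(a|x-y|)^p/p$. Integrate this against a coupling of $\nu$ and $\nu'$, and use Kantorovich duality.
\end{proof}

\end{document}
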